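# Sharp bounds for the biaccessibility dimension and the modulus of continuity of core entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Schleicher proved that the biaccessibility dimension $B(\theta)$ of a quadratic polynomial lies between $1/S$ and $\sqrt{7/S}$, where $S$ is the first entry of the internal address that is not a multiple of its predecessor. We replace these bounds by $(\log_2 3)/S$ and $(\frac12+o(1))(\log_2 S)^2/S$, and show that both constants are optimal. We also determine the global modulus of continuity of $B$, and hence of core entropy, with its leading constant and second-order term.

## 1. Introduction

Throughout, $\log=\log_2$.

The *kneading sequence* $\nu(\theta)=\nu_1\nu_2\dots$ of $\theta\in\mathbb R/\mathbb Z$ has $\nu_i=1$, $0$ or $\star$ according as $2^{i-1}\theta$ lies in the arc $(\theta/2,(\theta+1)/2)$, in the opposite open arc, or on their common boundary. For a sequence $\nu$ put
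$$\rho(k)=\inf\{i>k:\nu_i\ne\nu_{i-k}\},\qquad d(k)=\rho(k)-k .$$
The $\rho$-orbit $1=S_0\to S_1\to\cdots$ is the *internal address*. Let $S(\nu)$ be its first entry that is not a multiple of the preceding one, with $S(\nu)=\infty$ if there is none. Write $S(\theta)=S(\nu(\theta))$. This is the number $S_{\kappa+1}$ of [BS].

Let $B(\theta)$ be the Hausdorff dimension of the set of angles that are combinatorially biaccessible with respect to $\theta$ [BS, Definition 3.3]. The core entropy is $B(\theta)\ln2$.

### Previous results

Bruin and Schleicher [BS, Theorem 2.4] proved that $B(\theta)=0$ if $S(\theta)=\infty$, which is the case of the main molecule. Otherwise, with $S=S(\theta)$, they proved
$$\frac1S\le B(\theta)\le\sqrt{\frac7S}. \tag{1}$$
They gave the same bounds for biaccessible parameter angles. Their other pair of bounds, effective near $\theta=1/2$, is not our subject.

Tiozzo [T1] and Dudko–Schleicher [DS] proved that core entropy is continuous. Jung's appendix to [DS] deduces that $B$ is continuous; see [G] for higher degrees.

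At angles with $B(\theta)>0$, Hölder continuity was studied in [T1] and [HS]. Kewarth [K] recently proved that the local Hölder exponent at every such angle equals $B(\theta)$. The constants in these results depend on $\theta$, and $B$ is not globally Hölder. For example, Jung's formulas [J, Example 3.2] give $B\sim(\log q)/q$ at the principal tip of the $1/q$-limb. For real parameters, Tiozzo [T2] found logarithmic behaviour at the Feigenbaum angle.

I know of no earlier improvement of (1) as $S\to\infty$, and of no determination of the global modulus of continuity.

### New results

Put
$$\Phi(n)=\tfrac12(\log n)^2-2\log n\,\log\log n .$$

**Theorem A.** There is an absolute constant $C$ such that every angle $\theta$ with $S=S(\theta)<\infty$ satisfies
$$\frac{\log3}{S}<B(\theta)\le\frac{\Phi(S)+C\log S}{S}.$$
Both bounds are sharp:

1. The angle $\theta=3/(2^S-1)$, $S\ge3$, has $S(\theta)=S$, and $S\cdot B(\theta)\to\log 3$ as $S\to\infty$.
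2. There are dyadic angles $\theta_n$ with $S=S(\theta_n)\sim n$ and $S\cdot B(\theta_n)\ge\Phi(S)-C\log S$.

**Theorem B.** As $n\to\infty$,
$$\max_{|\theta-\theta'|\le2^{-n}}|B(\theta)-B(\theta')|=\frac{\Phi(n)+O(\log n)}{n}.$$
In particular, the modulus of continuity of $B$ at scale $\varepsilon$ is asymptotic to
$$\frac{(\log\log(1/\varepsilon))^2}{2\log(1/\varepsilon)}.$$

**Theorem C.** The set of combinatorially biaccessible parameter angles $\theta$ with $S(\theta)=S$ has Hausdorff dimension at most $(\Phi(S)+C\log S)/S$.

We work with a contraction of Tiozzo's infinite graph [T1], which is based on Thurston's entropy algorithm. The decomposition into levels in §3 refines the one behind the upper bound in (1). First returns to a finite set of vertices are also used in [K], where the set grows as the entropy tends to zero. The main new point here is that, apart from an explicitly solvable part of the graph, five vertices always suffice. This gives a path count that is uniform in the kneading sequence (Proposition 5).

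## 2. The graph of a kneading sequence

Let $\nu\in\{0,1\}^{\mathbb N}$ with $\nu_1=1$. The graph $\Gamma_\nu$ has vertices $1,2,3,\dots$. Each $k$ with $\rho(k)<\infty$ has two outgoing edges:

- a *forward* edge $k\to\rho(k)$, of cost $0$;
- a *backward* edge $k\to d(k)$, of cost $k$.

The other vertices have no outgoing edges. For $0<t\le1$, a path of total cost $m$ has *weight* $t^m$. The weight of a set of paths is the sum of their weights.

Every edge $k\to k'$ has cost $d(k)+k-k'$. So the cost $m$ of a closed path is the sum of $d(k)$ over the sources of its edges, and the path has at most $m$ edges. If it is nonempty, all its vertices are at most $m$, since each is at most the source of the next backward edge.

Let $c_m$ be the number of based closed paths of cost $m$, and set
$$\lambda(\nu)=\max\{1,\ \limsup_m c_m^{1/m}\},\qquad b(\nu)=\log\lambda(\nu).$$

We use the following known facts.

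**(F1)** $B$ is continuous, and $B(\theta)\ln 2$ is the core entropy for rational $\theta$ ([DS] and its appendix).

**(F2)** For dyadic $\theta\ne0$ we have $B(\theta)=b(\nu(\theta))$.

This restates a theorem of [T1]. Tiozzo's graph has vertices $(i,j)$ with $1\le i<j$. If $\nu_i=\nu_j$, there is one edge from $(i,j)$, to $(i+1,j+1)$. Otherwise there are two, to $(1,i+1)$ and $(1,j+1)$. He proves that, for rational $\theta$, the exponential growth rate of the number of closed paths is the core entropy.

Every closed path in his graph visits a vertex of the form $(1,k+1)$. From there it reaches the next such vertex, $(1,\rho(k)+1)$ or $(1,d(k)+1)$, in exactly $d(k)$ steps. Thus his number of closed paths of length $m$ lies between $c_m$ and $mc_m$, which gives (F2).

**(F3)** The periodic angles of period at most $n$ cut the circle into open arcs on which $\nu_1\dots\nu_n$ is constant. At an angle of exact period $p\ge2$, the kneading sequence is $(\nu_1\dots\nu_{p-1}\star)^\infty$. Its two one-sided limits are $(\nu_1\dots\nu_{p-1}0)^\infty$ and $(\nu_1\dots\nu_{p-1}1)^\infty$, in some order. These are standard consequences of the definition.

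The kneading sequence of a dyadic $\theta\neq0$ ends in $0^\infty$. Its address therefore eventually consists of consecutive integers, so $S(\theta)<\infty$.

A *move* is a possibly empty run of forward edges followed by one backward edge. A move is determined by its starting vertex and its cost. A *trip* is a finite, possibly empty, concatenation of moves. Define
$$g_\nu(t)=\sup_r\ (\text{weight of all trips starting at } r).$$
Let $R_y(t)$ be the weight of all first-return loops at the vertex $y$.

**Lemma 1.** Write $\lambda=\lambda(\nu)$.

(a) $R_y(1/\lambda)\le1$. If $0<t\le(1-\eta)/\lambda$ with $\eta>0$, then the closed paths at $y$, including the empty one, have total weight at most $1/\eta$.

(b) If $t<1$ and $g_\nu(t)<\infty$, then $\lambda\le1/t$.

*Proof.* (a) The closed paths at $y$ have weight $\sum_{j\ge0}R_y(t)^j$. This is finite for $t<1/\lambda$, so $R_y(1/\lambda)\le1$ by monotone convergence. Every loop costs at least $1$, so $R_y((1-\eta)/\lambda)\le1-\eta$.

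(b) A closed path of cost $m\ge1$ is one of at most $m$ rotations of a trip starting at a vertex $\le m$. Hence $c_mt^m\le m^2g_\nu(t)$. ∎

## 3. Cascades

Let $1=S_0<S_1<\dots<S_\kappa=Q$, with $\kappa\ge1$ and each term dividing the next. The *level* of a positive integer $i$ is
$$v(i)=\max\{j\le\kappa:S_j\mid i\}.$$
The *cascade sequence* $\omega$ has $\omega_i=1$ if $v(i)$ is even, and $\omega_i=0$ otherwise. Put
$$Z=\{aS_j:\ 0\le j<\kappa,\ 1\le a<S_{j+1}/S_j\}\subset[1,Q).$$
If $v(k)=j<\kappa$, let $k^+$ be the first multiple of $S_{j+1}$ after $k$.

**Lemma 2.** If $v(k)=\kappa$, then $\rho_\omega(k)=\infty$. If $v(k)=j<\kappa$, there are two cases.

(i) If $v(k^+)-j$ is odd, then $\rho_\omega(k)=k^+$, and $d_\omega(k)$ is an element of $Z$ of level $j$.

(ii) If $v(k^+)-j$ is even, then $j+2\le\kappa$ and $d_\omega(k)=S_{j+1}\in Z$. Moreover, $\rho_\omega(k)=k+S_{j+1}$ has level $j$, and $\rho_\omega^2(k)=k^++S_{j+1}$ has level $j+1$.

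*Proof.* The first assertion holds because $\omega$ has period $Q$.

Let $v(k)=j<\kappa$. We have $v(k+i)=v(i)$ for all $1\le i<S_{j+1}$ except $i=k^+-k$, where the two levels are $v(k^+)$ and $j$. At $i=S_{j+1}$ the two levels are $j$ and $j+1$. This gives $\rho_\omega(k)$ in both cases.

In case (ii), $S_{j+2}$ divides $k^+$. So $(k+S_{j+1})^+=k^++S_{j+1}$ has level $j+1$, and (i) applies to $k+S_{j+1}$. ∎

In particular, levels never decrease along a $\rho_\omega$-orbit, and $\omega$ has address $S_0\to\dots\to S_\kappa$.

A vertex $z\in Z$ of level $j$ has its forward edge to $S_{j+1}$ and its backward edge to $S_{j+1}-z\in Z$. So a path can leave $Z$ only by a forward edge to $Q$.

Let $t<1$, and let $W(z)$ be the weight of the paths from $z$ to their first visit to $Q$, with $W(Q)=1$. Then $W(z)=W(S_{j+1})+t^zW(S_{j+1}-z)$. Summing the resulting geometric series gives
$$W(z)=\frac{1+t^z}{1-t^{S_{j+1}}}\,W(S_{j+1}). \tag{2}$$
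The fraction is at most $(1+t^{S_j})/(1-t^{2S_j})=(1-t^{S_j})^{-1}$, and $S_j\ge2^j$. Therefore
$$W(z)\le\Pi(t):=\prod_{j\ge0}\frac1{1-t^{2^j}}. \tag{3}$$

Every move in $\Gamma_\omega$ ends in $Z$. A trip from $z\in Z$ extends by forward edges to a path to $Q$, and this extension is injective. Consequently
$$g_\omega(t)\le\frac{\Pi(t)}{1-t}\ \text{ for all }t<1,\qquad\text{and so}\quad b(\omega)=0. \tag{4}$$

**Notation for §§4–5.** Let $\nu\in\{0,1\}^{\mathbb N}$ have $S=S(\nu)<\infty$, with address beginning $S_0\to\dots\to S_\kappa=Q\to S$. Let $\omega$ be the corresponding cascade sequence. The symbols $\rho,d$ without subscript refer to $\nu$.

The word $\nu_1\dots\nu_{S_{j+1}}$ is obtained by repeating $\nu_1\dots\nu_{S_j}$ up to length $S_{j+1}$ and changing the last symbol. By induction, $\nu_i=\omega_i$ for $i<S$, and $\nu_S\ne\omega_S$. Hence, for $k<S$,
$$\begin{aligned}
\rho_\omega(k)<S&\ \Longrightarrow\ \rho(k)=\rho_\omega(k),\\
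\rho_\omega(k)=S&\ \Longrightarrow\ \rho(k)>S,\\
\rho_\omega(k)>S&\ \Longrightarrow\ \rho(k)=S.
\end{aligned}\tag{5}$$
In particular, the edges leaving $Z$ are the same in $\Gamma_\nu$ as in $\Gamma_\omega$, so (2) and (3) hold in $\Gamma_\nu$.

Put $\sigma=v(S)<\kappa$ and $T=S_\sigma$. Since $T\mid S$ and $S>Q\ge2T$, we have $S\ge3T$.

## 4. The lower bound

**Lemma 3.** Let $x=1/\lambda(\nu)$.

(a) $x\le t_0$ for some $t_0<3^{-1/S}$ that depends only on $\nu_1\dots\nu_S$.

(b) $x^{S-T}+x^{S-2T}\le1$.

*Proof.* (a) Put $t=3^{-1/S}$. We find a family of first-return loops at $Q$ that depends only on $\nu_1\dots\nu_S$ and has weight greater than $1$. Its weight still exceeds $1$ at some $t_0<t$, and Lemma 1(a) then gives the claim.

The backward edge from $Q$ ends at $r=S-Q$, which has level $\sigma$. Let $z=d_\omega(r)\in Z$. Since $z<Q$, we have $\rho_\omega(r)<S$, so $d(r)=z$. The first-return loops that begin with the backward edges $Q\to r\to z$ have weight $t^SW(z)=W(z)/3$.

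Let $j=v(z)$. If $S_{j+1}\le S/2$, then $t^z>t^{S_{j+1}}>1/2$, and (2) gives $W(z)>3$.

Otherwise $j=\kappa-1$ and $S<2Q$, so $r<Q$. By Lemma 2, two cases remain.

*Case $\sigma=\kappa-1$.* Then $r\in Z$. The first-return loops that begin with the backward edge $Q\to r$ have weight
$$t^QW(r)=\frac{t^Q+t^S}{1-t^Q}. \tag{6}$$
This exceeds $1$ because $t^Q>t^S=1/3$.

*Case $\sigma=\kappa-2$, with $r$ in case (ii) of Lemma 2.* Then $z=S_{\kappa-1}\le Q/2$ and $r^+=Q$. So $S>2Q-z\ge3Q/2\ge3z$. With $s=3^{-1/3}>2/3$, we get
$$W(z)=\frac{1+t^z}{1-t^Q}\ge\frac{1+s}{1-s^2}=\frac1{1-s}>3.$$

(b) Let $m=S/T\ge3$. If $m\ge5$, then by (a) the sum is at most $3^{-4/5}+3^{-3/5}<1$.

Let $m\in\{3,4\}$. The integer $Q/T\in[2,m-1]$ does not divide $m$, so it equals the prime $m-1$. Hence $\sigma=\kappa-1$ and $r=T\in Z$. Formula (6) holds for every $t<1$. Applying it at $x$, Lemma 1(a) gives $2y^{m-1}+y^m\le1$, where $y=x^T$.

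For $m=3$ this reads $(y+1)(y^2+y-1)\le0$, so $y^2+y\le1$. For $m=4$ it forces $y<3/4$, so $y^3+y^2<63/64$. ∎

## 5. A uniform bound for the weight of trips

For a set $X$ of vertices, let $\Gamma^X$ be $\Gamma_\nu$ with all edges leaving $X$ deleted. Let $g^X$ be the analogue of $g_\nu(t)$ for this graph.

Put $U=S_{\sigma-1}$ and
$$H=\{Q,\ S,\ S-S_{\sigma+1},\ S-T+U,\ S-T+2U\},$$
omitting the last two elements if $\sigma=0$. A move whose backward edge leaves $k$ is called *low*, *middle* or *high* according as $\rho(k)<S$, $\rho(k)=S$ or $\rho(k)>S$.

**Lemma 4.**

(a) If $\rho(k)>S$ and $k\notin H$, then $k>S-T$.

(b) A low move ends in $Z$. A middle move ends at a vertex $\le S-2T$.

(c) In $\Gamma^H$, no high move starts at a vertex $r\le S-2T$.

*Proof.* (a) We may assume $k<S$. Then $\rho_\omega(k)=S$ by (5). Let $j=v(k)$. In case (i) of Lemma 2 we have $j<\sigma$ and $k>S-S_{j+1}\ge S-T$. In case (ii) we have $j=\sigma$ and $k=S-S_{\sigma+1}\in H$.

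(b) The first assertion follows from (5) and Lemma 2. For the second, we must show that $\rho(k)=S$ implies $k\ge2T$.

Suppose $k<2T$. If $k=T$, then $\rho_\omega(k)=S_{\sigma+1}<S$. Otherwise $v(k)<\sigma$, so $\rho_\omega(k)\le k+T<3T\le S$. In both cases $\rho(k)<S$.

(c) Let $k$ be the last vertex below $S$ on the forward orbit of $r$. Up to $k$, this orbit agrees with the $\rho_\omega$-orbit of $r$. If $\rho(k)=S$, the orbit cannot continue past $S\in H$ in $\Gamma^H$, and no high move is possible.

So suppose $\rho(k)>S$, that is, $\rho_\omega(k)=S$. It suffices to show $k\in H$. As in (a), either $k=S-S_{\sigma+1}\in H$, or $v(k)<\sigma$. Assume the latter.

For $j\le\sigma$, let $e_j$ be the first point of level at least $j$ on the $\rho_\omega$-orbit of $r$. Then $e_0=r$ and $e_\sigma=S$. Put $N=S-2T$, a multiple of $T$. We claim that
$$e_j\le N+2S_j\qquad(0\le j\le\sigma).$$
This holds for $j=0$. Suppose it holds for some $j<\sigma$. If $v(e_j)>j$, then $e_{j+1}=e_j$. Otherwise $e_j^+\le N+S_{j+1}$, because $N+S_{j+1}$ is a multiple of $S_{j+1}$ and is at least $e_j$. Lemma 2 then gives $e_{j+1}\le e_j^++S_{j+1}\le N+2S_{j+1}$. This proves the claim.

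Now $e=e_{\sigma-1}\le N+2U\le N+T<S$. Thus $e$ has level exactly $\sigma-1$, and $e^+\le N+T$. Since $e_\sigma=N+2T$, the vertex $e$ must be in case (ii) of Lemma 2, with $e^+=N+T$. Hence $e\in\{N+U,N+2U\}$, and $k=e+T\in H$. ∎

**Proposition 5.** There is an absolute constant $C_0$ with the following property. Suppose that $S(\nu)<\infty$ or that $\nu$ is a cascade sequence. If $0<\eta\le\frac12$ and $0<t\le(1-\eta)/\lambda(\nu)$, then
$$g_\nu(t)\le\eta^{-C_0}\,\Pi(t).$$

It is essential that $\Pi(t)$ occurs only to the first power. This gives the constant $\frac12$ in Theorem B.

*Proof.* Note that $1/(1-t)\le1/\eta$. For cascade sequences the claim follows from (4). So let $S(\nu)<\infty$ and $x=1/\lambda(\nu)$.

**Step 1: $g^{H\cup Z}\le\eta^{-4}$.** By Lemma 4(b) and (c), every trip in $\Gamma^{H\cup Z}$ consists of some high moves, then some middle moves, then at most one low move. We bound the three parts uniformly in their starting vertices.

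The last part has total weight at most $\sum_{k\ge0}t^k\le1/\eta$. At most one middle move starts at any vertex, so the second part has weight at most $\sum_{j\ge0}t^j\le1/\eta$.

For the first part, let $A(r,r')$ be the weight of the high moves from $r$ to $r'$ in $\Gamma^{H\cup Z}$. Put $u(r)=1-t^r$. Then
$$(Au)(r)=\sum_k t^k(1-t^{d(k)})=\sum_k\bigl(t^k-t^{\rho(k)}\bigr).$$
Here $k$ runs over some vertices of a single forward orbit, all greater than $S-T$ by Lemma 4(a). By telescoping, $(Au)(r)\le t^{S-T}$.

If $r\le S-2T$, then $(Au)(r)=0$ by Lemma 4(c). If $r>S-2T$, then Lemma 3(b) gives
$$(Au)(r)\le(1-\eta)x^{S-T}\le(1-\eta)(1-x^{S-2T})\le(1-\eta)u(r).$$
So $Au\le(1-\eta)u$. Since $\eta\le u\le1$, we obtain $\sum_{j\ge0}A^j\mathbf 1\le\eta^{-2}$. Multiplying the three bounds completes Step 1.

**Step 2: restoring four vertices.** A path in $\Gamma^X$ that ends in $X$ is a trip followed by a run of forward edges, and the trip determines this run. Therefore
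$$\text{the paths in $\Gamma^X$ from a given vertex to $X$ have total weight at most } g^X. \tag{7}$$

Let $y\in X$. A trip in $\Gamma^{X\setminus\{y\}}$ either lies in $\Gamma^X$, or consists of the following pieces in order:

- a path in $\Gamma^X$ to $y$;
- a closed path at $y$;
- an edge leaving $y$;
- a trip in $\Gamma^X$.

By (7) and Lemma 1(a),
$$g^{X\setminus\{y\}}\le g^X+2(g^X)^2/\eta\le\eta^{-3}(g^X)^2 .$$
Put $Y=Z\cup\{Q\}$. The set $(H\cup Z)\setminus Y$ has at most four elements. Applying the inequality at most four times gives
$$K:=g^Y\le\eta^{-109}.$$

**Step 3: restoring $Z$ and $Q$.** Let $w(r)$ be the weight of the paths from $r$ to $Q$ in $\Gamma^{\{Q\}}$. Cut such a path at its first visit to $Y$. By (7) and (3),
$$w(r)\le K\,\Pi(t).$$

A trip in $\Gamma^{\{Q\}}$ that does not lie in $\Gamma^Y$ ends in $Z$. It therefore extends injectively, by forward edges, to a path to $Q$. So the trips from $r$ in $\Gamma^{\{Q\}}$ have weight at most $K+w(r)$.

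Every other trip from $r$ in $\Gamma_\nu$ consists of a path to the first visit to $Q$, a closed path at $Q$, an edge $e:Q\to r_e$, and a trip in $\Gamma^{\{Q\}}$. The last two pieces together have weight at most
$$\sum_e t^{\operatorname{cost}(e)}\bigl(K+w(r_e)\bigr)\le2K+R_Q(t)\le2K+1 .$$
This use of $R_Q(t)\le1$ is what avoids a second factor $\Pi(t)$. Altogether,
$$g_\nu(t)\le K+K\Pi(t)+K\Pi(t)\,\frac{2K+1}{\eta}\le\frac{5K^2}{\eta}\,\Pi(t).\qquad∎$$

## 6. Comparing two kneading sequences

From now on, write $L=\log n$.

**Lemma 6.** There is an absolute constant $C_1$ with the following property. Fix $c\in\mathbb R$ and put $\beta=(\Phi(n)+cL)/n$. For all sufficiently large $n$, depending on $c$, both
$$\log\Pi(2^{-\beta})\qquad\text{and}\qquad\log\prod_{j\ge0,\ 2^j\le1/\beta}\bigl(1-2^{-2^j\beta}\bigr)^{-1}$$
differ from $\Phi(n)$ by at most $C_1L$.

*Proof.* Let $\ell=\log(1/\beta)=L-2\log L+1+o(1)$. For $0<s\le1$ we have $s/2\le1-2^{-s}\le s$. So the factor with index $j\le\ell$ has logarithm between $\ell-j$ and $\ell-j+1$. The product of the remaining factors lies between $1$ and $\Pi(1/2)$. Both quantities are therefore $\ell^2/2+O(\ell)=\Phi(n)+O(L)$, with absolute implied constants. ∎

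Fix $C_2=2C_0+C_1+7$ and put
$$\beta_n=\frac{\Phi(n)+C_2L}{n}.$$

**Proposition 7.** Let $n$ exceed a suitable absolute constant. Let $\nu$ be as in Proposition 5, and let $\nu'\in\{0,1\}^{\mathbb N}$ agree with $\nu$ in the first $n$ entries. Then
$$b(\nu')\le\max\{b(\nu),\beta_n\}+2/n^2 .$$

*Proof.* Put
$$\eta=n^{-2},\qquad t=(1-\eta)2^{-\max\{b(\nu),\beta_n\}},\qquad g=g_\nu(t).$$
By Proposition 5 and Lemma 6, $\log g\le\Phi(n)+(2C_0+C_1)L$.

Call a move in $\Gamma_{\nu'}$ of cost $k$ *short* if $\rho_{\nu'}(k)\le n$, and *long* otherwise. A short move depends only on the first $n$ entries, so it is also a move in $\Gamma_\nu$.

Call a long move followed by an arbitrary move a *pair*. If the two costs are $k$ and $k'$, then $k'\ge d_{\nu'}(k)$, so $k+k'>n$. Thus the pairs starting at a given vertex have weight at most
$$\varepsilon:=\sum_{k,k'\ge1,\ k+k'>n}t^{k+k'}\le\frac{n\,t^n}{(1-t)^2}\le n^5\,2^{-n\beta_n}.$$
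By the choice of $C_2$,
$$g\varepsilon\le n^{-2}. \tag{8}$$

Read a trip in $\Gamma_{\nu'}$ from left to right. It splits into possibly empty runs of short moves separated by pairs, followed perhaps by one final long move. Hence
$$g_{\nu'}(t)\le\frac g{1-t}\sum_{j\ge0}(g\varepsilon)^j<\infty .$$
Lemma 1(b) gives $b(\nu')\le-\log t$. Finally, $-\log(1-\eta)\le2\eta$. ∎

### Proof of the inequalities in Theorem A

Let $S=S(\theta)<\infty$. By (F3), $\theta$ lies in the closure of an open arc on which the first $S$ kneading entries are constant and $S(\cdot)=S$. This is immediate unless $\theta$ is periodic of period at most $S$. In that case the period is exactly $S$, since the address ends at the period, and we take the side on which $\nu_S\ne\nu_{S-Q}$.

Let $\theta'$ be a dyadic angle in this arc. By (F2) and Lemma 3(a),
$$B(\theta')\ge-\log t_0>(\log3)/S,$$
with $t_0$ independent of $\theta'$.

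Also, $\nu(\theta')$ agrees with a cascade sequence in its first $S-1$ entries. For large $S$, (4) and Proposition 7 give
$$B(\theta')\le\beta_{S-1}+\frac2{(S-1)^2}\le\frac{\Phi(S)+C\log S}S .$$
The finitely many remaining values of $S$ are covered by enlarging $C$. Both bounds pass to $\theta$ by (F1). ∎

### Proof of the upper bound in Theorem B

Let $J$ be a closed arc of length $2^{-n}$. For each $p\le n$, it contains at most one angle of period $p$, because such angles are multiples of $1/(2^p-1)$. So $J$ is cut into at most $n+1$ subarcs, on whose interiors the first $n$ kneading entries are constant.

Put $F=\max\{B,\beta_n\}$. By (F2) and Proposition 7, the values of $F$ at two dyadic angles in the interior of one subarc differ by at most $2/n^2$. By continuity, the same holds for any two points of the closed subarc. Since $0\le F-B\le\beta_n$, all $\theta,\theta'\in J$ satisfy
$$|B(\theta)-B(\theta')|\le\beta_n+\frac{2(n+1)}{n^2}=\frac{\Phi(n)+O(\log n)}n .\qquad∎$$

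## 7. Sharpness

### The constant $\log 3$

The angle $3/(2^S-1)$ has kneading sequence $(1^{S-2}0\star)^\infty$ and address $1\to S-1\to S$. It belongs to the primitive component of period $S$ in the $1/(S-1)$-limb. By [J, Example 3.2], its dimension is $\log\lambda$, where $\lambda>1$ solves $\lambda^S=2\lambda+1$. As $S\to\infty$, we have $\lambda\to1$ and hence $\lambda^S\to3$. This proves Theorem A(1).

### The function $\Phi$

Let $n$ be large. Choose a power of two $Q$ with $n/(2L)<Q\le n/L$. Let $a$ be an angle of the root of the period-$Q$ component in the period-doubling cascade. It has exact period $Q$ and address $1\to2\to4\to\dots\to Q$, so $B(a)=0$ by [BS]. Define
$$\theta_n=\lceil2^na\rceil/2^n,\qquad\nu=\nu(\theta_n).$$
Then $0<\theta_n-a<2^{-n}$.

**The beginning of the address.** Any periodic angle other than $a$, of period $p\le n-Q$, has distance from $a$ at least $1/((2^p-1)(2^Q-1))>2^{-n}$. So the first $n-Q$ entries of $\nu$ agree with a one-sided limit of kneading sequences at $a$. By (F3), these limits are the cascade sequences of $1\to2\to\dots\to Q$ and of $1\to2\to\dots\to Q/2$. Therefore the address of $\nu$ begins with $1\to2\to\dots\to P$, where $P=Q/2$, and
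$$S(\theta_n)>n-Q. \tag{9}$$

**Claim.** The address of $\nu$ contains an entry $k$ with $n-3\le k\le n+4$ and $d(k)=1$.

*Proof.* Write $\|\cdot\|$ for the distance to the nearest integer. The kneading sequences of $a$ and $\theta_n$ begin with $10$, so both angles lie in $(1/3,2/3)$. For such an angle, the arc carrying the symbol $0$ contains $[-1/6,1/6]$ and is contained in $(-1/3,1/3)$.

The sequence $\nu(a)$ has a $1$ in every odd position, so it contains no block $00$. Hence $\|2^ia\|>1/12$ for all $i\ge0$. It follows that
$$\|2^i\theta_n\|>\tfrac1{12}-\tfrac1{32}>\tfrac1{24}\qquad(0\le i\le n-5).$$

If $\|\varphi\|$ and $\|2\varphi\|$ are both less than $1/3$, then $\|2\varphi\|=2\|\varphi\|$. So $\nu_{i+1}\dots\nu_{i+4}=0000$ implies $\|2^i\theta_n\|<1/24$. On the other hand, $\nu_i=0$ for all $i>n$. Thus the first block $0000$ in $\nu$ starts at a position $i_0\in[n-3,n+1]$, and $\nu_i=0$ for all $i\ge i_0$.

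Let $k'$ be the last address entry below $i_0$, and put $k=\rho(k')$. If $k>i_0+3$, the block $0000$ would also start at $i_0-k'$, which is impossible. So $i_0\le k\le i_0+3$. Since $\nu_{k+1}=0\ne\nu_1$, we have $d(k)=1$. ∎

The address therefore contains both $k$ and $k+1$, so $S(\theta_n)\le n+5$. Together with (9), this gives $S(\theta_n)\sim n$.

**The dimension.** Each vertex $2^j<P$ has a backward edge to itself, of cost $2^j$, and a forward edge to $2^{j+1}$. Consider the first-return loops at $P$ that run forward to $k$, take the backward edge to $1$, and then climb through $1,2,4,\dots$ to $P$. They give
$$R_P(t)\ge t^{n+4}\prod_{j\ge0,\ 2^j<P}\bigl(1-t^{2^j}\bigr)^{-1}.$$

Take $t=2^{-\beta}$ with $\beta=(\Phi(n)-(C_1+1)L)/n$. For large $n$ we have $1/\beta<P$, because $1/\beta\sim2n/L^2$ and $P>n/(4L)$. Lemma 6 gives
$$\log R_P(t)\ge-(n+4)\beta+\Phi(n)-C_1L=L-4\beta>0 .$$
By Lemma 1(a) and (F2),
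$$B(\theta_n)>\frac{\Phi(n)-(C_1+1)\log n}{n}.$$

Since $B(a)=0$ and $|\theta_n-a|<2^{-n}$, this completes the proof of Theorem B. With $S=S(\theta_n)$, (9) also gives
$$S\cdot B(\theta_n)\ge(1-1/L)\bigl(\Phi(n)-(C_1+1)L\bigr)\ge\Phi(S)-O(\log S).$$
This proves Theorem A(2). ∎

## 8. Parameter angles: proof of Theorem C

We use three results of [BS].

- The angles with periodic kneading sequence form a set of dimension zero (Corollary 7.5).
- The kneading sequence of a combinatorially biaccessible parameter angle has two disjoint $\rho$-orbits (Lemma 3.10).
- The angles whose kneading sequence begins with a given $0$–$1$ word of length $m$ form at most $m(m+1)/2$ arcs, each of length at most $1/(2^m-1)$ (proof of Theorem 2.5).

By the third fact, passing from kneading sequences to angles does not increase Hausdorff dimension, where cylinders of length $m$ have diameter $2^{-m}$. So it suffices to bound the dimension of the set of non-periodic $\nu$ that have $S(\nu)=S$ and two disjoint $\rho$-orbits. Non-periodicity makes both orbits infinite.

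We may assume that $n=S-1$ is large. We may also fix the cascade sequence $\omega$ with which $\nu$ shares its first $n$ entries, since there are finitely many choices.

**From two orbits to a path.** Choose $p<q<\rho(p)$ with $p$ on one orbit and $q$ on the other, and put $k=q-p$. Let $m=\min\{\rho(p),\rho(q)\}$. For $1\le i<m-q$ we have both $\nu_{q+i}=\nu_i$ and $\nu_{q+i}=\nu_{k+i}$. At $i=m-q$ exactly one of these fails, since $\rho(p)\neq\rho(q)$. Hence
$$m=q+d(k)=p+\rho(k).$$

If $\rho(q)<\rho(p)$, replace $(p,q)$ by $(p,\rho(q))$. The difference then follows the forward edge from $k$. Otherwise, replace $(p,q)$ by $(q,\rho(p))$. The difference then follows the backward edge from $k$.

Iterating gives an infinite sequence of moves in $\Gamma_\nu$. Each move increases $p$ by its cost $k$, and $\nu_{p+i}=\nu_i$ for $1\le i\le k$.

Fix the initial pair $(p_0,q_0)$ and the word $\nu_1\dots\nu_{p_0}$; there are countably many choices. The costs $k_1,\dots,k_j$ of the first $j$ moves then determine the first $p_0+k_1+\dots+k_j$ entries of $\nu$.

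**Counting.** Take $t,g,\varepsilon$ as in the proof of Proposition 7, with $\omega$ as the reference sequence. Split the moves into short moves and pairs, as there. Record the cost of each short move. For each pair, record its two costs and the minimum of $n$ and its end vertex.

A run of short moves starts at a vertex below $n$ and is a trip in $\Gamma_\omega$. Its starting vertex is therefore determined by the preceding record. Give a record of total cost $m$ the weight $t^m$. By (8), the finite records arising from all the sequences $\nu$ under consideration have total weight at most
$$g\sum_{j\ge0}(n\varepsilon g)^j<\infty .$$

Write $t=2^{-\delta}$. For every $j$, the records with $j$ items give a cover by cylinders of length at least $j$. The sum of the $\delta$-th powers of their diameters is bounded independently of $j$. Hence the dimension is at most
$$\delta\le\beta_n+\frac2{n^2}\le\frac{\Phi(S)+C\log S}{S}.\qquad∎$$
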